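# Four-dimensional Einstein spacetimes with an irreducible Killing tensor of rank four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give two explicit four-dimensional Lorentzian Einstein metrics, one Ricci-flat and one with negative cosmological constant. Each has two commuting Killing vector fields and a Killing tensor of rank four that is functionally independent of all Killing tensors of lower rank. We determine their local Killing tensors of every rank: these form a polynomial ring on generators of ranks 1, 1, 2 and 4. This answers a question of Bolsinov, Matveev, Miranda and Tabachnikov and a question of Cariglia and Galajinsky.

## 1. Introduction

A *Killing tensor of rank $d$* on $(M,g)$ is a function on $T^*M$ that is a homogeneous polynomial of degree $d$ in the momenta and Poisson commutes with $H=\frac12g^{ab}p_ap_b$. It is *irreducible* if it is not a polynomial in Killing tensors of lower rank. We call it *essential* if it is functionally independent of all Killing tensors of lower rank. Essential tensors are irreducible, and only they give new conservation laws.

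The Kerr metric has integrable geodesics because of Carter's Killing tensor of rank two. Bolsinov, Matveev, Miranda and Tabachnikov asked for a higher-rank analogue [2, Question 3.7]:

> Construct stationary axially symmetric 4-dimensional Einstein metrics admitting Killing tensors of higher order.

They specify that "stationary axially symmetric" means having two commuting Killing fields, one spacelike and one timelike.

### Previous results

- Gibbons, Houri, Kubizňák and Warnick [6] constructed Lorentzian metrics with irreducible Killing tensors of ranks three and four. These do not solve the vacuum equations. Recent constructions give higher-rank tensors on off-shell Lense–Thirring metrics [7] and on conformally flat, non-Einstein metrics [5].
- Cariglia and Galajinsky [3] found Ricci-flat examples of ranks three and four, but in signature $(2,q)$, $q=2,3,4$. With the Lorentzian case in view, they asked for an integrable system with a harmonic potential and an integral of degree at least three.
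- Fordy and Galajinsky [4] studied Lorentzian lifts of planar superintegrable systems. For such systems the bracket of two quadratic integrals can give a tensor of rank three. It is a function of the quadratic integrals, so it is not essential.
- Nonexistence theorems are known in low ranks for a Zipoy–Voorhees metric [11], for rank three in Weyl's class [18], and for generic Koutras–McIntosh spacetimes [12].

To my knowledge, no four-dimensional Lorentzian Einstein metric with an essential Killing tensor of rank greater than two was known, for any value of the cosmological constant.

### The new result

Both metrics are written in coordinates $(u,v,x,y)$, with $(u,v)\in\mathbb R^2$.

**Metric A.** For $(x,y)\ne(0,\pm1)$ put

$$\rho=(x^2+y^2)^2+2(x^2-y^2)+1,\qquad V=-\frac{1+x^2-y^2}{\rho},$$

$$g_A=2\,du\,dv-2V\,du^2+\rho\,(dx^2+dy^2).$$

Then $H=p_up_v+E$, where $E=\dfrac{p_x^2+p_y^2}{2\rho}+Vp_v^2$. With $a=2E+p_v^2$, define

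$$K=E\,(xp_y-yp_x)^2-a\Big(p_x^2-p_y^2-2E(x^4-y^4)-2a(x^2+y^2)\Big).\tag{1}$$

**Metric B.** For $y>0$ put

$$V=\tfrac13x^3+xy^2-x,\qquad g_B=\frac{2\,du\,dv-2V\,du^2+dx^2+dy^2}{y^2}.$$

Then $H=y^2\big(p_up_v+\frac12(p_x^2+p_y^2)+Vp_v^2\big)$. Define

$$K=\Big(p_xp_y+\big(x^2y+\tfrac13y^3-y\big)p_v^2\Big)^2-2H\Big(\frac{p_x^2}{y^2}+\frac43\,x\,p_v^2\Big).\tag{2}$$

In both cases $K$ is homogeneous of degree four in the momenta.

**Theorem.** *The metrics $g_A$ and $g_B$ are real-analytic and Lorentzian, and they have the following properties.*

1. *$\operatorname{Ric}(g_A)=0$ and $\operatorname{Ric}(g_B)=-3g_B$.*
2. *For each metric, $p_u,p_v,H,K$ Poisson commute and are functionally independent.*
3. *For each metric, on every connected open set, the algebra of Killing tensors is the polynomial ring $\mathbb R[p_u,p_v,H,K]$.*

*In particular, $K$ is an essential, and hence irreducible, Killing tensor of rank four.*

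For $c>0$, the commuting Killing fields $\partial_u-c\,\partial_v$ and $\partial_u+c\,\partial_v$ are respectively timelike and spacelike on the invariant region $\{|V|<c\}$. These regions exhaust the spacetime as $c\to\infty$. The theorem therefore answers the question of [2] for $\Lambda=0$ and, after rescaling $g_B$, for every $\Lambda<0$.

### The idea

Verrier and Evans [17], and Ballesteros and Herranz [1] on spaces of constant curvature, showed that a centrifugal term $b/(2y^2)$ does not destroy the hidden symmetry of the Kepler problem. A quadratic Runge–Lenz integral $k$ is replaced by a quartic integral $k^2+b\,(\cdots)$, which exists for all $b$ and is polynomial in $b$.

In a metric with conformal factor $y^{-2}$, the squared mass $-2H$ of a particle acts as exactly such a centrifugal coupling. Substituting $b=-2H$ therefore turns an integral of this type into a Killing tensor. We need a potential that has such an integral and also satisfies the Einstein equation. The Sawada–Kotera case of the Hénon–Heiles potential does both, and this gives metric B. Its quartic integral is known in mechanics [8, 16].

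For metric A we again replace a coupling constant by a quadratic function of the momenta, now the quartic coupling of the Garnier oscillator. This is a coupling-constant metamorphosis [9], chosen so that the resulting surface is flat and the resulting potential is harmonic.

Section 2 proves parts 1 and 2 by direct calculation. Sections 3–5 prove part 3.

## 2. The Einstein equations and the integrals

Let $\gamma$ be a flat metric on a surface and $V$ a function on that surface. The pp-wave $\hat g=2\,du\,dv-2V\,du^2+\gamma$ is Lorentzian and has

$$\operatorname{Ric}(\hat g)=(\Delta_\gamma V)\,du^2 .$$

Below, $s$ denotes the time of the Hamiltonian flow of $H$.

### Metric A

Put $w=x+iy$ and $z=w+w^3/3$. Then $\rho=|1+w^2|^2$, so $\rho\,(dx^2+dy^2)=|dz|^2$ is flat. The function $V=-\operatorname{Re}\,(1+w^2)^{-1}$ is harmonic. Hence $g_A$ is Ricci-flat.

The quantities $E$ and $a$ are conserved. Let a prime denote $\rho\,d/ds$, and put $r^2=x^2+y^2$. Hamilton's equations give

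$$x'=p_x,\quad y'=p_y,\quad p_x'=(4Er^2+2a)\,x,\quad p_y'=(4Er^2-2a)\,y .$$

Write (1) as $K=EL^2-aN$, where

$$L=xp_y-yp_x,\qquad N=p_x^2-p_y^2-2E(x^4-y^4)-2ar^2 .$$

Then

$$L'=-4a\,xy,\qquad N'=8E\,(xy^2p_x-x^2yp_y)=-8E\,xy\,L .$$

Therefore $K'=2ELL'-aN'=0$.

### Metric B

In dimension four,

$$\operatorname{Ric}(\Omega^{-2}\hat g)=\operatorname{Ric}(\hat g)+2\Omega^{-1}\hat\nabla d\Omega+\big(\Omega^{-1}\hat\Box\Omega-3\Omega^{-2}|d\Omega|_{\hat g}^2\big)\hat g .$$

For $\gamma=dx^2+dy^2$ and $\Omega=y$ we have $\hat\nabla dy=-V_y\,du^2$, $\hat\Box y=0$ and $|dy|^2_{\hat g}=1$. This gives Siklos' formula [15],

$$\operatorname{Ric}(g_B)=-3g_B+\Big(V_{xx}+V_{yy}-\frac2yV_y\Big)du^2 .$$

For our $V$ the bracket is $2x+2x-4x=0$.

Now let a prime denote $y^{-2}d/ds$, and put $b=-2H$. Hamilton's equations are

$$\begin{gathered}u'=p_v,\qquad v'=p_u+2Vp_v,\qquad x'=p_x,\qquad y'=p_y,\\ p_x'=-(x^2+y^2-1)\,p_v^2,\qquad p_y'=-2xy\,p_v^2+\frac b{y^3}.\end{gathered}\tag{3}$$

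Write (2) as $K=k^2+bG$, where

$$k=p_xp_y+\big(x^2y+\tfrac13y^3-y\big)p_v^2,\qquad G=\frac{p_x^2}{y^2}+\frac43xp_v^2 .$$

From (3),

$$k'=\frac{b\,p_x}{y^3},\qquad G'=-\frac{2k\,p_x}{y^3}.$$

Therefore $K'=2kk'+bG'=0$.

### Independence

In both cases $H$ and $K$ do not depend on $u,v$, so $p_u,p_v,H,K$ commute. On $\{p_v=0\}$ we have

$$\begin{aligned}&\text{A, at }x=y=0: && H=\tfrac12(p_x^2+p_y^2), && K=p_y^4-p_x^4;\\ &\text{B:} && H=\tfrac12y^2(p_x^2+p_y^2), && K=-p_x^4 .\end{aligned}\tag{4}$$

So the Jacobian $\partial(H,K)/\partial(p_x,p_y)$ does not vanish identically. By analyticity, the four integrals are independent on an open dense set. This proves parts 1 and 2.

## 3. Integrals near a saddle of the potential

We use two standard facts.

**Fact 1 (finite type; see [19] and [12, §2]).** Killing tensors of a fixed rank correspond to the parallel sections of a linear connection on a vector bundle of finite rank. The connection is analytic if the metric is.

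Consequently, on a connected open subset of an analytic manifold, the Killing tensors of a fixed rank are analytic and form a finite-dimensional space. They also continue along every path. Indeed, radial parallel transport in a convex chart extends a parallel germ to an analytic section, and this section is parallel by the identity theorem.

**Fact 2 (Moser [13], Rüssmann [14]).** Suppose a real-analytic Hamiltonian with two degrees of freedom has an equilibrium with eigenvalues $\pm i\alpha,\pm\beta$, where $\alpha,\beta>0$. Then there are real-analytic canonical coordinates $(\xi_1,\eta_1,\xi_2,\eta_2)$, centred at the equilibrium, in which the Hamiltonian is an analytic function of

$$I_1=\tfrac12(\xi_1^2+\eta_1^2),\qquad I_2=\xi_2\eta_2 .$$

Let $V$ be real-analytic on a disc $D$ about the origin $o$ of the Euclidean $(q_1,q_2)$-plane. Let $h=\frac12(p_1^2+p_2^2)+V$, and let $X$ be its Hamiltonian vector field. Put

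$$V_1(t)=V(t,0),\qquad V_2(t)=V(0,t),\qquad s_j=p_j^2 .$$

We make four assumptions.

- **(H1)** $\partial_2V(t,0)=\partial_1V(0,t)=0$ for all $t$, and $V_1''(0)>0>V_2''(0)$.
- **(H2)** $3V_j''(0)V_j''''(0)\ne5V_j'''(0)^2$ for $j=1,2$.
- **(H3)** There is an analytic integral $\kappa$ of $X$ whose restriction to $T_o^*D$ is an analytic function of $s_1,s_2$. On this fibre, $\partial(h,\kappa)/\partial(s_1,s_2)\neq0$ at $s_1=s_2=0$.
- **(H4)** Let $J(\lambda)=\oint p_1\,dq_1$ be the action of the small oscillation of energy $\lambda$ in the potential $V_1$. Then $J'/J$ is not a rational function of $\lambda$.

Let $\mathcal P$ be the space of complex-valued analytic functions $f(u,v,q,p)$ on $\mathbb R^2\times T^*D$ that are polynomial in $p$ and whose derivatives $\partial_u^i\partial_v^jf$ span a finite-dimensional space. Put

$$\mathcal D=\partial_u+(2V-h)\,\partial_v+X .$$

This operator differentiates along the null geodesics of $\hat g$ that have $p_v=1$.

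**Lemma.** *Assume (H1)–(H4).*

*(a) An analytic integral of $X$ near $(o,0)$ is determined by its restriction to $T_o^*D$. This restriction is a convergent series in $s_1,s_2$. It is a polynomial in $s_1,s_2$ if the integral is polynomial in $p$.*

*(b) If $f\in\mathcal P$ and $\mathcal Df=0$, then $f$ does not depend on $u$ or $v$.*

**Proof.** By (H1), Fact 2 applies at $(o,0)$. The frequencies $\omega_j=\partial h/\partial I_j$ are real series in $I_1,I_2$ with nonzero constant terms. With $\zeta=\xi_1-i\eta_1$,

$$X\zeta=i\omega_1\zeta,\quad X\bar\zeta=-i\omega_1\bar\zeta,\quad X\xi_2=\omega_2\xi_2,\quad X\eta_2=-\omega_2\eta_2 .$$

For $n\in\mathbb Z^2$, let $\chi_n$ be the product of $\zeta^{n_1}$ (or $\bar\zeta^{-n_1}$ if $n_1<0$) and $\xi_2^{n_2}$ (or $\eta_2^{-n_2}$ if $n_2<0$). Every analytic germ has a unique expansion $\varphi=\sum_n c_n(I_1,I_2)\chi_n$, and

$$X\varphi=\sum_n(in_1\omega_1+n_2\omega_2)\,c_n\chi_n .\tag{5}$$

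Thus the integrals are exactly the series in $I_1,I_2$. Write $\langle\varphi\rangle=c_0$. Then $\langle X\varphi\rangle=0$, and $\langle A\varphi\rangle=A\langle\varphi\rangle$ for every integral $A$.

*Step 1: proof of (a).* The quadratic parts of $h$ and $\kappa$ are linear combinations of those of $I_1$ and $I_2$. By (H3) they are linearly independent. Hence $(I_1,I_2)\mapsto(h,\kappa)$ is locally invertible, and every integral is an analytic function of $(h,\kappa)$.

On $T_o^*D$, the map $(s_1,s_2)\mapsto(h,\kappa)$ is also locally invertible. This gives the first two assertions. The third holds because a polynomial that is even in each $p_j$ is a polynomial in $s_1,s_2$.

*Step 2: neither frequency is constant.* By (H1), the planes $\Pi_1=\{q_2=p_2=0\}$ and $\Pi_2=\{q_1=p_1=0\}$ are invariant. The linearisation of $X|_{\Pi_1}$ acts on homogeneous polynomials with purely imaginary eigenvalues. If $\xi_2|_{\Pi_1}$ were nonzero, its lowest Taylor term would be an eigenvector with the nonzero real eigenvalue $\omega_2(0)$. So $\xi_2$ vanishes on $\Pi_1$, and so does $\eta_2$. The same argument, with real and imaginary exchanged, shows that $\zeta$ vanishes on $\Pi_2$.

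It follows that $(\xi_j,\eta_j)$ are canonical coordinates on $\Pi_j$ that put $\frac12p_j^2+V_j$ in Birkhoff normal form. By the classical formula for an anharmonic oscillator, the coefficient of $I_j^2$ in this normal form is, up to sign,

$$\frac{3V_j''V_j''''-5(V_j''')^2}{48\,(V_j'')^2}\bigg|_{t=0}.$$

By (H2), $\omega_1$ and $\omega_2$ are both nonconstant.

*Step 3: $f$ is polynomial in $u,v$.* The commuting operators $\partial_u,\partial_v$ act on the finite-dimensional span of the derivatives $\partial_u^i\partial_v^jf$. Every element of this span is annihilated by $\mathcal D$. A joint eigenvector has the form $e^{\mu u+\nu v}\varphi(q,p)$, with $\varphi\neq0$ and

$$X\varphi+\Big(\mu+\nu\big(V-\tfrac12|p|^2\big)\Big)\varphi=0 .$$

The operator $X$ raises the degree in $p$ by at most one, so $\nu=0$. By (5), we then have $\mu+in_1\omega_1+n_2\omega_2\equiv0$ for some $n$. Taking real and imaginary parts and using Step 2 gives $n=0$, and so $\mu=0$.

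Hence $\partial_u$ and $\partial_v$ are nilpotent on the span, and $f$ is polynomial in $u,v$.

*Step 4: this polynomial has degree zero.* Otherwise some derivative of $f$ has the form $Au+Bv+\varphi$, where $(A,B)\ne(0,0)$ and $A,B,\varphi$ are independent of $u,v$ and polynomial in $p$. Applying $\mathcal D$ gives

$$XA=XB=0,\qquad A+(2V-h)B+X\varphi=0 .$$

Therefore $A+(2\langle V\rangle-h)B=0$. In particular $B\ne0$.

Restrict this identity to $T_o^*D$. By (a), $\langle V\rangle$ becomes a convergent series $R(s_1,s_2)$ satisfying $QR=P$, where $P,Q$ are polynomials and $Q\neq0$. If $s_2$ divides $Q$, it also divides $P$. After cancelling such factors and setting $s_2=0$, we see that $R(s_1,0)$ is rational.

The covector $(p_1,0)\in T_o^*D$ lies on the periodic orbit in $\Pi_1$ of energy $\lambda=V(o)+s_1/2$. On $\Pi_1$, the function $\langle V\rangle$ is the time average of $V$. The period is $J'(\lambda)$, and $\oint p_1^2\,dt=J(\lambda)$. Hence

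$$R(s_1,0)=\lambda-\frac{J(\lambda)}{2J'(\lambda)} .$$

This contradicts (H4). ∎

## 4. All Killing tensors of metric A

### The hypotheses of the lemma

Take $o$ to be the point $w=0$, with Euclidean coordinates $q_1+iq_2=z=w+w^3/3$. Then

$$V=\operatorname{Re}\big(-1+z^2-\tfrac53z^4+\cdots\big).$$

The series is even and has real coefficients, so $V$ is even in each $q_j$. Moreover

$$V_1=-1+t^2-\tfrac53t^4+\cdots,\qquad V_2=-1-t^2-\tfrac53t^4+\cdots .$$

This gives (H1) and (H2).

We have $h=E|_{p_v=1}$. Put $\kappa=K|_{p_v=1}$. On $T_o^*D$,

$$h=\tfrac12(s_1+s_2)-1,\qquad \kappa=-(2h+1)(s_1-s_2).\tag{6}$$

This gives (H3).

On the axis $y=0$ we have $dq_1=(1+x^2)\,dx$ and $V=-1/(1+x^2)$. Write the energy as $\lambda=-1/(1+\sigma)$ and substitute $x=\sqrt\sigma\sin\theta$. Then

$$J=\sigma\sqrt{\frac2{1+\sigma}}\;\psi(\sigma),\qquad \psi(\sigma)=\int_0^{2\pi}\cos^2\theta\,\sqrt{1+\sigma\sin^2\theta}\;d\theta .$$

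If $J'/J$ were rational in $\lambda$, then $\psi'/\psi$ would be rational for small $\sigma>0$. By analyticity it would be rational on $(-1,\infty)$. As $\sigma\downarrow-1$, the functions $\psi$ and $\psi'$ have finite positive limits, while

$$\psi''(\sigma)=-\frac14\int_0^{2\pi}\frac{\cos^2\theta\,\sin^4\theta}{(1+\sigma\sin^2\theta)^{3/2}}\,d\theta\longrightarrow-\infty .$$

So near $-1$ the function $\psi'/\psi$ is bounded and has unbounded derivative. No rational function behaves in this way. This gives (H4).

### The classification

Let $F$ be a local Killing tensor. By Fact 1 we may continue it to $\mathbb R^2\times D$. It suffices to express $F$ there as a polynomial in $p_u,p_v,H,K$, since such an identity continues back to the original domain.

Set $p_v=1$ and $p_u=m-h$, so that $m$ is the value of $H$. Expand

$$F=\sum_{j\ge0}m^jf_j(u,v,q,p).$$

The operators $\partial_u,\partial_v$ preserve the finite-dimensional space of Killing tensors of a given rank. Hence $f_j\in\mathcal P$.

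Along geodesics, $du/ds=1$ and $dv/ds=m+2V-h$. Conservation of $F$ therefore reads

$$\mathcal Df_j+\partial_vf_{j-1}=0,\qquad f_{-1}=0 .$$

By part (b) of the lemma and induction on $j$, each $f_j$ is independent of $u,v$ and is an integral of $X$.

By part (a) and (6), there are an integer $n\ge0$ and a polynomial $P$ such that

$$(2h+1)^nf_j=P(h,\kappa).$$

On the level $h=-\frac12$, formula (1) gives $\kappa=-\frac12L^2$. This takes infinitely many values over $D$, because $V<-\frac12$ near $o$. If $n>0$, it follows that $P(-\frac12,\cdot)=0$, and we can cancel a factor $2h+1$. Hence each $f_j$ is a polynomial in $h$ and $\kappa$.

Restoring $p_v$ by homogeneity gives

$$p_v^{\,l}F=S(p_u,p_v,H,K)$$

for some $l\geq0$ and some polynomial $S$. By (4), the functions $p_u,H,K$ are algebraically independent on $\{p_v=0\}$. So if $l>0$, then $p_v$ divides $S$ and can be cancelled. Thus $F\in\mathbb R[p_u,p_v,H,K]$. ∎

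## 5. All Killing tensors of metric B

### The hypotheses of the lemma

Take $o$ to be the point $(x,y)=(0,1)$, and put

$$x=\frac{q_1+q_2}{\sqrt2},\qquad y=1+\frac{q_1-q_2}{\sqrt2}.$$

Then

$$V=q_1^2-q_2^2+\tfrac{\sqrt2}{3}\,(q_1^3+q_2^3),$$

which gives (H1) and (H2).

By Section 2 with $b=0$, the function

$$\kappa=p_xp_y+x^2y+\tfrac13y^3-y$$

is an integral of $h=\frac12(p_x^2+p_y^2)+V$. On $T_o^*D$,

$$h=\tfrac12(s_1+s_2),\qquad\kappa=\tfrac12(s_1-s_2)-\tfrac23 .\tag{7}$$

This gives (H3).

The well of $V_1$ is bounded by a nondegenerate maximum of height $2/3$, and $J$ is analytic on $(0,2/3)$. As $\lambda\uparrow2/3$, the action $J$ has a finite positive limit, while the period $J'$ diverges logarithmically. So $J'/J$ is not rational. This gives (H4).

### Restriction to the null cone

Let $F$ be a local Killing tensor of rank $d$. The spacetime is simply connected, so by Fact 1 the tensor $F$ extends to all of it.

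Let $f$ be the restriction of $F$ to the null covectors with $p_v=1$, that is, to $p_v=1$, $p_u=-h$. As before, $f\in\mathcal P$. Equations (3) with $b=0$ give $\mathcal Df=0$. By the lemma and (7),

$$f=P(h,\kappa)$$

for a polynomial $P$. By analyticity this holds for all $y>0$.

### The polynomial $P$ is even in $\kappa$

We view the centrifugal term as coming from an angular momentum, as in [17]. Consider a particle $(x,Y)\in\mathbb R\times\mathbb R^2$ in the polynomial potential

$$\tfrac13x^3+x|Y|^2-x .$$

Take a solution with $Y_2\equiv0$, $x(0)=Y_1(0)=0$ and $\dot Y_1(0)>0$. Choose $\delta>0$ so that the solution exists on $[-\delta,\delta]$ and $Y_1(t)$ has the sign of $t$ there. The polynomials $h$ and $\kappa$, evaluated at $(x,Y_1,\dot x,\dot Y_1)$, are constant along this solution. Their values are

$$h_0=\tfrac12\big(\dot x(0)^2+\dot Y_1(0)^2\big),\qquad\kappa_0=\dot x(0)\,\dot Y_1(0).$$

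Now change the data at $t=-\delta$ by setting $\dot Y_2(-\delta)=\varepsilon$, with $\varepsilon\neq0$ small. The new solution has angular momentum $\ell=\varepsilon Y_1(-\delta)\ne0$. Therefore $y=|Y|$ stays positive on $[-\delta,\delta]$, and

$$\ddot x=-(x^2+y^2-1),\qquad \ddot y=-2xy+\ell^2/y^3 .$$

These are equations (3) with $p_v=1$ and $b=\ell^2$. Let $p_u$ be the constant $-h-\ell^2/(2y^2)$, so that $-2H=\ell^2$. Put $u=t$ and $v=\int_{-\delta}^t(p_u+2V)\,dt$. We obtain a reparametrised timelike geodesic of $g_B$, so $F$ takes the same value at its two ends.

Let $\varepsilon\to0$. The solutions in $\mathbb R\times\mathbb R^2$ depend continuously on $\varepsilon$. Hence the covectors at $t=\pm\delta$ converge to null covectors with $p_v=1$ and

$$(x,y,p_x,p_y)=\big(x,\ \pm Y_1,\ \dot x,\ \pm\dot Y_1\big)\big|_{t=\pm\delta}.$$

Under $(y,p_y)\mapsto(-y,-p_y)$, the polynomial $h$ is even and $\kappa$ is odd. Therefore

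$$P(h_0,\kappa_0)=P(h_0,-\kappa_0).$$

The possible pairs $(h_0,\kappa_0)$ contain an open set, so $P$ is even in $\kappa$.

### The classification

On null covectors with $p_v=1$ we have $h=-p_u$ and $\kappa^2=K$. By homogeneity, there are $l\ge0$ and a polynomial $S$, homogeneous of degree $d+l$ for the weights $1,1,4$, such that

$$p_v^{\,l}F=S(p_u,p_v,K)\qquad\text{on }\{H=0,\ p_v\ne0\}.$$

In each cotangent space, $H$ is an irreducible quadratic form. The real null covectors with $p_v\ne0$ are Zariski dense in its complex null cone, so the identity holds on that whole cone.

If $l>0$, evaluate the identity at $p_v=0$, $p_y=ip_x$. By (4), this gives $S(p_u,0,-p_x^4)=0$ for all $p_u,p_x$. So $p_v$ divides $S$ and can be cancelled. We may therefore take $l=0$.

It follows that

$$F=S(p_u,p_v,K)+HF_1,$$

where $F_1$ is a symmetric tensor field of rank $d-2$, and $F_1=0$ if $d<2$. Since $0=\{H,F\}=H\{H,F_1\}$, the tensor $F_1$ is Killing. Induction on $d$ gives $F\in\mathbb R[p_u,p_v,H,K]$.

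For both metrics, the four generators are algebraically independent by part 2. This completes the proof of the theorem. ∎

## 6. Consequences and scope

**A harmonic potential with a quartic integral.** The harmonic potential $V=-\operatorname{Re}\,(1+w^2)^{-1}$, where $q_1+iq_2=w+w^3/3$, is integrable with the quartic integral $\kappa$. By Section 4, every integral polynomial in the momenta is a polynomial in $h$ and $\kappa$. Their leading terms are algebraically independent by (4). So the only integrals of degree at most three are the affine functions of $h$. This answers the question of [3].

**Integrability without separability.** Additive separation of the geodesic Hamilton–Jacobi equation in four dimensions requires four independent commuting integrals of degree at most two [10]. Our metrics have only three. Their geodesic flows are therefore Liouville integrable, but the Hamilton–Jacobi equation with arbitrary mass separates in no coordinate system on spacetime.

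**Higher dimensions.** Let $r$ be the distance from a point in hyperbolic space $\mathbb H^n$. The metrics $g_{\mathbb R^n}+g_A$ and $g_{\mathbb H^n}+\cosh^2\!r\;g_B$ are Lorentzian and Einstein, and $K$ is a Killing tensor of each. Each contains the original spacetime as a totally geodesic submanifold. Restriction to that submanifold preserves Killing tensors and their products, so $K$ remains irreducible. Thus Lorentzian Einstein metrics with an irreducible Killing tensor of rank four exist in every dimension at least four, for every $\Lambda\le0$.

**Scope.** The examples are gravitational waves. They are stationary and axially symmetric in the sense specified in [2], but they have no rotation axis. The theorem does not address asymptotically flat vacuum metrics with a regular axis, or the case $\Lambda>0$.
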